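\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\U{{\rm U}}
\def\Tr{{\rm Tr}}
\def\I{{\mathcal I}}
\def\En{{\mathcal E}}
\def\X{{\mathcal X}}
\def\Supp{{\rm Supp}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\arsinh{\operatorname{arsinh}}
\def\arcosh{\operatorname{arcosh}}
\def\dc{\operatorname{dc}}
\def\sn{\operatorname{sn}}

\title{The two phase transitions of the closed chiral chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve, in the limit where $N$ tends to infinity, the closed chain of $L\geq 5$ unitary $N\times N$ matrices with nearest neighbour coupling. This model is also Wilson's $\U(N)$ lattice gauge theory on a sphere with $L$ plaquettes, and it had been solved only for $L\leq 4$ and $L=\infty$. We prove that it has exactly two phase transitions, both of third order. For large $L$, they become the transitions of Gross--Witten--Wadia and of Douglas--Kazakov. The proof goes through a non-convex minimisation problem under constraint for a pair of measures, which we solve on an elliptic curve.
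\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

In 1980, Gross and Witten \cite{GW} and Wadia \cite{Wad} found a third order phase transition in the large $N$ limit of Wilson's $\U(N)$ lattice gauge theory in the plane. In 1993, Douglas and Kazakov \cite{DK} found another one, of a different origin, in the continuum theory on the sphere. Between these two models lies Wilson's theory on a sphere with finitely many plaquettes, also called the closed principal chiral chain. Brower, Rossi and Tan \cite{BRT} solved it in 1981 for three and four plaquettes. As far as we know, no solution, even a heuristic one, has been found for five plaquettes or more. This paper provides one.

We begin with the statement. For integers $N\geq 1$, $L\geq 2$ and a real $\beta>0$, set
\[Z_{N,L}(\beta)=\int_{\U(N)^{L}}\exp\Big(N\beta\sum_{i=1}^{L}\Tr\big(U_{i}U_{i+1}^{*}+U_{i+1}U_{i}^{*}\big)\Big)\,dU_{1}\ldots dU_{L},\]
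where $U_{L+1}=U_{1}$ and $dU$ is the Haar probability measure. This is the partition function of Wilson's theory on any cell decomposition of the sphere with $L$ faces. The cube, for instance, corresponds to $L=6$.

\begin{theorem}\label{main}
Let $L\geq 5$. For every $\beta>0$, the limit
\[F(\beta)=\lim_{N\to\infty}\frac{1}{N^{2}}\log Z_{N,L}(\beta)\]
exists. There are two reals $0<\beta_{1}<\beta_{2}$, depending on $L$, such that $F$ is of class $C^{2}$ on $(0,\infty)$ and real analytic outside $\{\beta_{1},\beta_{2}\}$. At each of these two points, the third derivative of $F$ has finite and distinct one-sided limits. Moreover, $\beta_{1}<\frac12$ and
\[\lim_{L\to\infty}\beta_{1}=\frac12,\qquad \lim_{L\to\infty}\frac{\beta_{2}}{L}=\frac{1}{2\pi^{2}}.\]
\end{theorem}

The value $\frac12$ is the critical coupling of the planar theory. For large $\beta$, a plaquette corresponds to an area $\frac{1}{2\beta}$ in the continuum theory, so the second limit says that the total area tends to $\pi^{2}$, the critical value of Douglas and Kazakov. The proof also gives $F'$ (Proposition \ref{deriv}) and the two critical points (Proposition \ref{curve}) in terms of integrals of elliptic functions.

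For $L=2,3,4$, the physics literature gives a single transition, at $\beta=\frac14,\frac13,\frac{\pi}{8}$ respectively; see \cite{BRT,Fri} and the review \cite{RCV}. Longer chains have been studied through strong coupling series \cite{GS,BCORTV}. The authors of \cite[Appendix B]{BCORTV} look for one critical point. They estimate it at about $0.4737$ for $L=6$, and they expect it to stay below $\frac12$ for larger $L$. They also suggest that for $L\geq7$ it may be just the point where the strong and weak coupling solutions meet. Theorem \ref{main} confirms the expected inequality for $\beta_{1}$, and shows that these two solutions are separated by a third phase. For the continuum theory on the sphere, rigorous results are due to Liechty and Wang \cite{LW}, L\'evy and Ma\"\i da \cite{LM}, and Dahlqvist and Norris \cite{DN}.

Our proof starts from the expansion of $Z_{N,L}$ in characters, which is a sum over configurations of $N$ distinct integers. We express the Fourier coefficients of Wilson's weight by means of a second, continuous gas of particles. The free energy is then given by a minimisation problem for two measures, one of which is subject to an upper constraint. This problem is convex only for $L\leq 4$, and the main difficulty is to prove that it has a single solution for $L\geq5$. What replaces convexity is the fact that the Stieltjes transforms of the solution combine into a function with positive imaginary part on a covering of an elliptic curve.

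We borrow several ideas. To find the supports of the measures, we fold the problem by the squaring map and treat particles and holes on the same footing, as in \cite{LM}, which builds on the work of Dragnev and Saff \cite{DS}. The passage from a sum over representations to a constrained problem is as in \cite{DK,GM}. The diagonalisation of the boundary conditions, which leads to elliptic functions with a multiplier, comes from the solution of the ${\rm O}(n)$ model \cite{EK}. Finally, both transitions occur when an edge of a support meets a wall, a mechanism surveyed in \cite{MS}.

\section{The partition function as a gas with two species}

In this section, $L\geq 2$ is arbitrary. We prove that the free energy exists and is given by a minimisation problem.

\subsection{The expansion in characters}
It is enough to consider odd values of $N$. Indeed, a Haar distributed element of $\U(N+1)$ can be written $R\,{\rm diag}(V,1)$, where $V$ is Haar distributed in $\U(N)$ and $R$ is unitary, with $R-I$ of rank at most $2$. Under this coupling, the actions for $N$ and $N+1$ differ by $O(N)$, and so do the logarithms of the partition functions.

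Let us therefore write $N=2M+1$ and $t=N\beta$. We index the irreducible characters of $\U(N)$ by the sequences of integers $n=(n_{1}>\dots>n_{N})$, in such a way that the trivial character corresponds to $n^{0}=(M,\dots,-M)$. The dimension is $d(n)=\Delta(n)/\prod_{j<N}j!$, where $\Delta$ is the Vandermonde determinant. By Weyl's formulas, the coefficient of this character in $e^{t\Tr(U+U^{*})}$ is
\[a(n)=\det\big(I_{n_{i}-n^{0}_{j}}(2t)\big)_{1\leq i,j\leq N},\]
where $I_{\zeta}$ is the modified Bessel function. It is non-negative, because $\Tr (U+U^{*})$ is a character. The orthogonality relations give
\begin{equation}\label{char}
Z_{N,L}(\beta)=\sum_{n}a(n)^{L}d(n)^{2-L}.
\end{equation}

\subsection{An integral formula for the coefficients}
For real $y$, set
\begin{equation}\label{varpi}
\varpi(y)=\frac{\sinh \pi y}{\pi^{2}y\,|I_{iy}(2t)|^{2}}
=\frac1\pi\,\frac{\int_{0}^{\pi/2}\cosh(2y\theta)\,d\theta}{\int_{0}^{\pi/2}I_{0}(4t\cos\theta)\cosh(2y\theta)\,d\theta}.
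\end{equation}
The second equality is Neumann's formula for the product $I_{iy}I_{-iy}$ \cite[10.32.15]{DLMF}. It shows that $0<\varpi\leq\frac1\pi$. Given $n$, let $n'$ be the list of $2M$ non-zero integers obtained by removing from $n$ an entry of smallest absolute value, and set
\[J(n)=\frac{1}{M!}\int_{\R^{M}}\Delta(y)^{2}\prod_{k=1}^{M}\Big(\varpi(y_{k})\prod_{j\in n'}(j^{2}+y_{k}^{2})^{-1/2}\Big)\,dy.\]
This integral converges, since $\Delta(y)^{2}$ is at most a constant times $\prod_{k}(1+y_{k}^{2})^{M-1}$.

\begin{proposition}\label{dual}
For every $n$,
\[a(n)\leq 2^{-M}t^{-M(M+1)}\,\Delta(n)\,J(n)\prod_{i=1}^{N}I_{n_{i}}(2t),\]
with equality if the set of entries of $n$ is symmetric with respect to $0$.
\end{proposition}

\begin{proof}
All Bessel functions are evaluated at $2t$. Set $R(\zeta)=2tI'_{\zeta}/I_{\zeta}$.

{\em Step 1: column operations.} For an integer $j$, we have $I_{j\mp1}=I_{j}\,(R(|j|)\pm j)/2t$ and $I_{j-1}-I_{j+1}=\frac jtI_{j}$. By induction on $k\geq1$,
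\[I_{j\mp k}/I_{j}=\frac{(\pm j)^{k-1}\big(R(|j|)\pm j\big)}{2t^{k}}+\dots,\]
where the dots stand for a linear combination of the $j^{l}$ with $l<k$ and the $j^{l}R(|j|)$ with $l<k-1$. The change of basis is block triangular, and its $k$-th block has determinant $\pm\frac12t^{-2k}$. Hence
\begin{equation}\label{detR}
a(n)=2^{-M}t^{-M(M+1)}\prod_{i}I_{n_{i}}\cdot\Big|\det\Big(1,n_{i},\dots,n_{i}^{M},\,R(|n_{i}|),\dots,n_{i}^{M-1}R(|n_{i}|)\Big)_{i}\Big|.
\end{equation}

{\em Step 2: $R$ as a Cauchy transform.} The function $\zeta\mapsto I_{\zeta}$ has no zero with $\Re\zeta\geq0$. On the imaginary axis, this follows from Neumann's formula. For $\Re\zeta>0$, multiply Bessel's equation by the conjugate solution and integrate over $(0,2t)$: a zero would force $\zeta^{2}$ to be a negative real.

The power series of $I_{\zeta}$ gives $R(\zeta)=\zeta+O(1)$ in this half-plane, so $(R(\zeta)-R(0))/\zeta$ is bounded and holomorphic there. The Wronskian of $I_{iy}$ and $I_{-iy}$ \cite[10.28.1]{DLMF} shows that its real part at $\zeta=iy$ is $\pi\varpi(y)$. By Poisson's formula, for every integer $j$,
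\[R(|j|)=R(0)+\int_{\R}\frac{j^{2}\varpi(y)}{j^{2}+y^{2}}\,dy=\lim_{T\to\infty}\Big(c_{T}+i\int_{-T}^{T}\frac{y\,\varpi(y)}{j-iy}\,dy\Big),\]
where $c_{T}$ does not depend on $j$.

{\em Step 3: a Cauchy determinant.} Insert the last expression in \eqref{detR}. Modulo the first $M+1$ columns, we may drop $c_{T}$ and replace $j^{l}/(j-iy)$ by $(iy)^{l}/(j-iy)$. We then use the identity
\[\det\Big(1,n_{i},\dots,n_{i}^{M},\frac{1}{n_{i}-z_{1}},\dots,\frac{1}{n_{i}-z_{M}}\Big)_{i}=\pm\frac{\Delta(n)\Delta(z)}{\prod_{i,k}(n_{i}-z_{k})},\]
symmetrise in $y$ and let $T\to\infty$. The determinant in \eqref{detR} has the same modulus as
\[\frac{\Delta(n)}{M!}\int_{\R^{M}}\Delta(y)^{2}\prod_{k=1}^{M}\frac{y_{k}\varpi(y_{k})}{\prod_{j\in n}(j-iy_{k})}\,dy.\]
The integrand is bounded in modulus by that of $J(n)$. If $n$ is symmetric, then it contains $0$, and the two integrands differ by a constant factor of modulus $1$.
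\end{proof}

\subsection{A problem of minimisation under constraint}
For measures $\mu,\mu'$, write $U^{\mu}(x)=-\int\log|x-s|\,d\mu(s)$ and $\I(\mu,\mu')=\int U^{\mu}d\mu'$. We shall use the following classical result.

\begin{theorem}[{\cite[Chapter I]{ST}, \cite{HP}}]\label{circle}
Let $Q$ be a continuous function on the unit circle. The functional $\I(\mu,\mu)+\int Q\,d\mu$ has a unique minimiser $\mu$ among probability measures on the circle. The potential $U^{\mu}$ is continuous on $\C$, and $2U^{\mu}+Q$ attains its minimum over the circle at every point of $\Supp(\mu)$. The minimal value of the functional is
\[-\lim_{M\to\infty}\frac{1}{M^{2}}\log\int_{[-\pi,\pi]^{M}}\prod_{j<k}|e^{i\theta_{j}}-e^{i\theta_{k}}|^{2}\prod_{k}e^{-MQ(e^{i\theta_{k}})}\,d\theta.\]
\end{theorem}

Let $\omega$ be the measure $dx/\sqrt x$ on $(0,\infty)$, which is the image of the Lebesgue measure by the squaring map. Define
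\begin{align*}
g(x)&=\sqrt{x+4\beta^{2}}-\sqrt x\,\arsinh\frac{\sqrt x}{2\beta}&&(x\geq0),\\
V(x)&=\max_{0\leq\varphi\leq\pi/2}\big(2\beta\sin\varphi-\varphi\sqrt{-x}\big)&&(x\leq 0).
\end{align*}
The function $V$ is non-negative and vanishes on $(-\infty,-4\beta^{2}]$. Consider the pairs $(\rho,\nu)$ in which $\rho\leq\omega$ is a probability measure on $[0,\infty)$ with $\int|g|\,d\rho<\infty$, and $\nu$ is a probability measure on $(-\infty,0]$ with $\int\log(1+|x|)\,d\nu<\infty$. Set
\[\En_{\beta}(\rho,\nu)=\frac12\I(\rho,\rho)-L\int g\,d\rho+\frac L8\Big(\I(\nu,\nu)-2\I(\rho,\nu)+8\int V\,d\nu\Big).\]
The quadratic part equals $\frac L8\I(\rho-\nu,\rho-\nu)+\frac{4-L}{8}\I(\rho,\rho)$, which explains the role of the value $L=4$.

\begin{proposition}\label{var}
The functional $\En_{\beta}$ attains its infimum, the limit $F(\beta)$ exists, and
\[F(\beta)=-\frac34(L-2)-\frac L4\log\beta-\min\En_{\beta}.\]
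\end{proposition}

\begin{proof}
{\em Step 1: the Bessel functions.} The generating function $\sum_{j}I_{j}(2t)e^{jv}=e^{2t\cosh v}$ gives $I_{j}(2t)\leq\exp(Ng(j^{2}/N^{2}))$. The largest term of the power series shows that this is sharp up to a factor $e^{o(N)}$, uniformly for $j=O(N)$.

Laplace's method in \eqref{varpi} gives $\frac1N\log\varpi(Ny)\to-2V(-y^{2})$, locally uniformly in $y$. The convergence is uniform on $\R$, because \eqref{varpi} also shows that $\varpi$ is increasing in $|y|$ and bounded by $\frac1\pi$.

{\em Step 2: the continuous gas.} Take a sequence of configurations $n$ such that $\sum|n_{i}|=O(N^{2})$ and the empirical measure of the $(n_{i}/N)^{2}$ converges to $\rho$. Then $\rho\leq\omega$. In $J(n)$, substitute $y_{k}=N\tan(\theta_{k}/2)$, as in \cite{Har}. All powers of $1+\tan^{2}(\theta_{k}/2)$ cancel. Up to a factor $e^{O(N\log N)}(2/N)^{-M^{2}}N^{-2M^{2}}$, we obtain the integral of Theorem \ref{circle}, with the potential
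\[\frac1{2M}\sum_{j\in n'}\log\frac{j^{2}/N^{2}+y^{2}}{1+y^{2}}-\frac1M\log\varpi(Ny),\qquad y=\tan\frac\theta2.\]
This potential converges uniformly to $\int\log\frac{x+y^{2}}{1+y^{2}}\,d\rho(x)+4V(-y^{2})$. Indeed, the entries with $|j|\leq\epsilon N$ contribute $O(\epsilon|\log\epsilon|)$, since they are distinct non-zero integers, and the large entries are controlled by the bound on $\sum|n_{i}|$.

The minimiser on the circle is even in $\theta$ and has a bounded potential. Transporting it by $x=-y^{2}$, we find
\[\frac1{N^{2}}\log J(n)+\frac14\log N\longrightarrow-\frac18\Gamma(\rho),\]
where
\[\Gamma(\rho)=\min_{\nu}\Big(\I(\nu,\nu)-2\I(\rho,\nu)+8\int V\,d\nu\Big).\]
The same uniform estimates show that $\Gamma$ is continuous on each set where $\int\sqrt x\,d\rho$ is bounded. It is bounded below by its value at $\omega_{|[0,1/4]}$. Since $g(x)\sim-\frac12\sqrt x\log x$ at infinity, minimising sequences of $\frac12\I(\rho,\rho)-L\int g\,d\rho+\frac L8\Gamma(\rho)$ stay in such a set. The infimum is attained, by lower semi-continuity.

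{\em Step 3: the upper bound.} By Proposition \ref{dual}, the term of index $n$ in \eqref{char} is at most
\begin{equation}\label{term}
\Delta(n)^{2}\Big(\prod_{j<N}j!\Big)^{L-2}\Big(2^{-M}t^{-M(M+1)}J(n)\prod_{i}I_{n_{i}}(2t)\Big)^{L}.
\end{equation}
We have $\log\prod_{j<N}j!=N^{2}(\frac12\log N-\frac34)+o(N^{2})$, and the terms in $N^{2}\log N$ cancel. As $J(n)\leq J(n^{0})$, the expression \eqref{term} is at most
\[e^{O(N^{2})}\prod_{i}(1+|n_{i}|/N)^{2N}e^{LNg(n_{i}^{2}/N^{2})}.\]
We may therefore restrict the sum to $\sum|n_{i}|\leq cN^{2}$, with $c$ large. This leaves $e^{O(N\log N)}$ terms.

Choose the largest one, and extract a subsequence along which the empirical measure of the $n_{i}/N$ converges to some $\mu$. Let $\rho$ be the image of $\mu$ by the squaring map. Then
\[\limsup N^{-2}\log(\Delta(n)^{2}N^{-N^{2}})\leq-\I(\mu,\mu)\leq-\tfrac12\I(\rho,\rho),\]
because symmetrising $\mu$ does not increase its energy. With Steps 1 and 2, this gives the upper bound.

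{\em Step 4: the lower bound.} Let $(\rho,\nu)$ be a minimiser. The proof of Lemma \ref{supports} below, which uses only minimality, shows that $\rho$ has compact support. Define $h_{j}>0$ by $\rho([0,h_{j}^{2}])=2j/N$ for $1\leq j\leq M$. Since $\rho\leq\omega$, the integers $0$ and $\pm\lfloor Nh_{j}\rfloor$ are distinct. For this symmetric configuration, \eqref{term} is equal to the term of \eqref{char}, and each estimate of Step 3 is a limit.
\end{proof}

\section{The shape of the minimisers}

From now on, $L\geq5$. We define $\lambda>1$ by $\lambda+\lambda^{-1}=L-2$, and we set
\[\kappa=1+\lambda,\qquad\kappa'=1+\lambda^{-1},\qquad\text{so that}\quad \kappa+\kappa'=L\quad\text{and}\quad\lambda\kappa'=\kappa.\]

\subsection{Strategy and outline}
We first show that the supports of any minimiser are intervals. The Euler--Lagrange equations then become boundary conditions for two analytic functions, and we solve them in terms of five real parameters. In Section \ref{sec:unique}, we prove that the admissible values of these parameters form one curve, along which $\beta$ is strictly monotone. This gives both the uniqueness of the minimiser and the phase diagram.

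A {\em Pick function} is a holomorphic map from the upper half-plane to itself. If it is real and analytic at a point of the real axis, then its derivative there is positive. For $x$ in the closed upper half-plane, $h=\sqrt x$ always denotes the principal square root.

\subsection{The supports}
Let $(\rho,\nu)$ be a minimiser of $\En_{\beta}$, and let $\eta=\omega-\rho$ be the measure of holes. The functions
\[\Phi_{1}=U^{\rho}-\tfrac L4U^{\nu}-Lg\ \text{ on }[0,\infty),\qquad\Phi_{2}=U^{\nu}-U^{\rho}+4V\ \text{ on }(-\infty,0]\]
are continuous. By moving a small mass of $\rho$, and by Theorem \ref{circle} for $\nu$, we find constants $c_{1},c_{2}$ such that
\begin{equation}\tag{EL}\label{EL}
\left\{\begin{array}{ll}
\Phi_{1}\leq c_{1}\text{ on }\Supp(\rho),&\Phi_{1}\geq c_{1}\text{ on }\Supp(\eta),\\
\Phi_{2}= c_{2}\text{ on }\Supp(\nu),&\Phi_{2}\geq c_{2}\text{ on }(-\infty,0].
\end{array}\right.
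\end{equation}
Introduce the two Pick functions
\begin{equation}\label{XY}
\begin{split}
X(x)&=\int\frac{d\eta(s)}{s-x}=\frac{i\pi}{h}+\int\frac{d\rho(s)}{x-s},\\
Y(x)&=\int\frac{d\sigma(s)}{s-x}=-\frac1h\arsinh\frac h{2\beta}-\frac12\int\frac{d\nu(s)}{x-s}.
\end{split}
\end{equation}
Here $\sigma$ is the sum of $\frac12\nu$ and of the measure on $(-\infty,-4\beta^{2})$ with density $\frac{1}{\pi\sqrt{-s}}\arcosh\frac{\sqrt{-s}}{2\beta}$.

The functions $\Phi_{1}$ and $\Phi_{2}$ extend harmonically to the upper half-plane. For $\Phi_{2}$, this follows from $V=\Re g-\frac\pi2\Im h$. Differentiating, we find
\begin{equation}\label{forces}
\partial_{x}\Phi_{1}=-\Re\big(X+\tfrac L2Y\big),\qquad\partial_{x}\Phi_{2}=\Re(X+2Y)
\end{equation}
on the positive and on the negative half-line respectively.

\begin{lemma}\label{supports}
There are reals $-4\beta^{2}\leq C\leq0\leq A<B$ such that
\[\Supp(\rho)=[0,B],\qquad\Supp(\eta)=[A,\infty),\qquad\Supp(\nu)=(-\infty,C].\]
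\end{lemma}

\begin{proof}
{\em Step 1: the particles.} Since $\Phi_{1}\to+\infty$ at infinity, $\rho$ has compact support. On an interval of $(0,\infty)$ disjoint from this support,
\[x\Phi_{1}'(x)=-\int\frac{x}{x-s}\,d\rho(s)+\frac L2\int\frac{x}{x-s}\,d\sigma(s)\]
is strictly increasing, so $\Phi_{1}$ is a strictly convex function of $\log x$. If both ends of the interval were in $\Supp(\rho)$, we would have $\Phi_{1}<c_{1}$ inside it, against \eqref{EL}. To the left of the support, the same formula gives $\Phi_{1}'>0$, with the same contradiction. Hence $\Supp(\rho)=[0,B]$.

{\em Step 2: the holes.} On an interval of $(0,\infty)$ disjoint from $\Supp(\eta)$, the function $X+\frac L2Y$ is real and increasing, so $\Phi_{1}$ is strictly concave. By \eqref{EL}, the two ends cannot both be in $\Supp(\eta)$. Hence $\Supp(\eta)=[A,\infty)$, with $A\leq B$. If $A=B$, then $\rho=\omega_{|[0,B]}$ and $\Phi_{1}'(x)\to-\infty$ as $x\downarrow B$, which contradicts \eqref{EL}.

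{\em Step 3: the second gas.} The function $U^{\nu}-U^{\rho}$ is continuous on the Riemann sphere. Outside the closure of $\Supp(\nu)$, it is subharmonic and not constant. On $\Supp(\nu)$, it is at most $c_{2}$, so it is smaller than $c_{2}$ elsewhere. By \eqref{EL}, every point where $V$ vanishes is in $\Supp(\nu)$. On a gap of $\Supp(\nu)$, the function $X+2Y$ is then real and increasing, so $\Phi_{2}$ is strictly convex. By \eqref{EL}, the two ends of the gap cannot both be in $\Supp(\nu)$.
\end{proof}

By \eqref{EL}, \eqref{forces} and the Schwarz reflection principle, $X$ and $Y$ extend analytically across each of the following four intervals, and satisfy
\begin{equation}\label{BC}
\left\{\begin{array}{lll}
\Im X=\pi/h,&\Im Y=0&\text{on }(B,\infty),\\
\Re(2X+LY)=0,&\Im Y=0&\text{on }(A,B),\\
\Im X=0,&\Im Y=0&\text{on }(C,A),\\
\Im X=0,&\Re(X+2Y)=0&\text{on }(-\infty,C).
\end{array}\right.
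\end{equation}
Set $G=X+\kappa Y$ and $G^{*}=X+\kappa'Y$. Both are Pick functions. The second and fourth lines of \eqref{BC} are equivalent to
\begin{equation}\label{refl}
G=-\overline{G^{*}}\ \text{ on }(A,B),\qquad G=-\lambda\overline{G^{*}}\ \text{ on }(-\infty,C).
\end{equation}

\begin{lemma}\label{gap}
We have $C<A$.
\end{lemma}

\begin{proof}
Suppose that $A=C=0$, and use the variable $z=\log x$. By \eqref{refl}, successive reflections extend $G$ to the half-plane $\Re z<\log B$, with $\Im G>0$ and $G(z+2\pi i)=\lambda G(z)$. But by Harnack's inequality, a positive harmonic function on a half-plane grows at most polynomially along a line parallel to the boundary.
\end{proof}

\subsection{A family of solutions on an elliptic curve}
Given reals $C<A<B$, let $K,K'$ be the complete elliptic integrals of modulus $k$, where $k^{2}=\frac{A-C}{B-C}$. Set $\ell=\pi K/K'$ and $r=e^{\ell}$. The map $k\mapsto\ell$ is an increasing bijection from $(0,1)$ to $(0,\infty)$. With Jacobi's function $\dc={\rm dn}/{\rm cn}$, define
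\[x(w)=C+(B-C)\dc^{2}\Big(\frac{K'}{\pi}\log w\Big).\]
This function is meromorphic on $\C^{*}$ and satisfies $x(1/w)=x(r^{2}w)=x(w)$. It maps the half-annulus $\{1<|w|<r,\ \Im w>0\}$ conformally onto the upper half-plane. It sends the corners $1,r,-r,-1$ to $B,\infty,C,A$, and at these corners $\sqrt{x-B}$, $1/h$, $\sqrt{x-C}$, $\sqrt{A-x}$ are local coordinates. We regard functions of $x$ as functions of $w$ through this map.

We call a function $f$ {\em twisted} if $f(r^{2}w)=\lambda f(w)$, and we use the same word for differentials. Assume that $\lambda<r^{2}$. Then $\lambda$ is not an integer power of $r^{2}$, and Laurent expansion shows that
\begin{equation}\label{Liouville}
\text{a twisted function or differential which is holomorphic on $\C^{*}$ is zero.}
\end{equation}
The series
\[E(s)=\sum_{j\in\Z}\frac{\lambda^{j}s}{r^{2j}-s}\]
converges and defines a twisted Pick function. It has simple poles on $r^{2\Z}$, with $E(s)\sim\frac1{1-s}$ near $1$. On the real axis, $E'>0$, and $E(s)<0$ for $s<0$.

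A {\em datum} is a tuple $(A,B,C,p_{A},p_{C})$ of reals with $C<A<B$, $B>0$ and $\lambda<r^{2}$. To a datum we associate the twisted function
\begin{equation}\label{G}
G(w)=\int_{1/r}^{r}E\Big(\frac ws\Big)\frac{ds}{s\sqrt{x(s)}}-p_{A}c_{A}E(-w)-p_{C}c_{C}E\Big(-\frac wr\Big),\qquad\Im w>0.
\end{equation}
The positive constants $c_{A},c_{C}$ are chosen so that $G=p_{A}/\sqrt{A-x}+O(1)$ near $A$, and $G=-p_{C}/\sqrt{x-C}+O(1)$ near $C$. We set $G^{*}(w)=-\overline{G(1/\bar w)}$, and we define $X,Y$ by $G=X+\kappa Y$ and $G^{*}=X+\kappa'Y$.

The function $G$ is real on the negative axis, and $\Im G=\pi/\sqrt{x(w)}$ on $(1/r,r)$. It follows that $X,Y$ satisfy \eqref{BC}. Since $1/\sqrt{x(s)}$ vanishes linearly at $s=r^{\pm1}$, the function $G$ is continuous at $w=r$.

By \eqref{BC} and reflection, $X-i\pi/h$ is analytic in $1/x$ near infinity. Likewise, $X+2Y+(2\log h-i\pi)/h$ is an odd analytic function of $1/h$. Hence the datum determines reals $X_{0},m,u$ and $\beta>0$ through
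\begin{equation}\label{inf}
\begin{split}
X&=\frac{i\pi}h+X_{0}+\frac m{h^{2}}+O(h^{-4}),\\
X+2Y&=\frac{i\pi-2\log(h/\beta)}{h}-\frac{2u}{h^{3}}+O(h^{-5}).
\end{split}
\end{equation}
For $G$, this reads
\begin{equation}\label{infG}
G=\frac{1-\lambda}{2}\Big(X_{0}+\frac m{h^{2}}\Big)+\frac{i\pi-\kappa\log(h/\beta)}h-\frac{\kappa u}{h^{3}}+O(h^{-4}).
\end{equation}

By deforming the path of integration in \eqref{G}, we see that $G$ is analytic in $w$ and in the datum up to the real axis, except at its poles and at the points of $r^{2\Z+1}$. By Cauchy's formula on a large circle of the $x$-plane, $X_{0},m,u,\beta$ are real analytic functions of the datum. Multiplying $A,B,C$ by $c^{2}$ replaces $G(w)$ by $G(w)/c$, and $m$ by $cm$.

We say that a datum is {\em admissible} if
\[C\leq0\leq A,\qquad p_{A},p_{C}\geq0,\qquad Ap_{A}=Cp_{C}=0,\qquad X_{0}=0.\]
In this case, $G$ is a Pick function of $w$.

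\begin{proposition}\label{rep}
The functions \eqref{XY} of any minimiser of $\En_{\beta}$ are those of an admissible datum, for which $m=1$ and the number $\beta$ in \eqref{inf} is the given one.
\end{proposition}

\begin{proof}
Take $A,B,C$ from Lemmas \ref{supports} and \ref{gap}. By \eqref{refl}, reflections in the circles $|w|=r^{j}$ extend $G$ to a twisted Pick function on the upper half of the $w$-plane, with $G^{*}(w)=-\overline{G(1/\bar w)}$.

Recall that a Pick function is determined, up to a real constant, by a linear term and by a measure $\mu$ on $\R$ with $\int d\mu(s)/(1+s^{2})<\infty$. This measure is the boundary value of $\frac1\pi\Im G$. Here, $\mu(r^{2}S)=r^{2}\lambda\,\mu(S)$ for every Borel set $S\subset\R^{*}$. By \eqref{BC}, $\mu$ has density $1/\sqrt{x(s)}$ on $(1/r,r)$. Apart from this density and its dilates, it can only have atoms, located at $0$ and on the orbits of the four corners. The integrability of $\mu$ forces $\lambda<r^{2}$. The function is twisted, so it has no linear term and no atom at $0$.

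There is no atom at $r$, because $G\to0$ as $x\to i\infty$. There is none at $1$, nor at $-1$ if $A>0$. Indeed, $\eta$ has a bounded density near the corresponding points, so $G$ grows at most logarithmically there. If $C<0$, an atom at $-r$ would give $Y\to-\infty$ as $x\downarrow C$. By \eqref{forces}, we would have $\Phi_{2}<c_{2}$ just to the right of $C$, against \eqref{EL}.

Thus $G$ differs from a function of the form \eqref{G} by a constant, which is twisted and therefore zero. Comparing \eqref{XY} with \eqref{inf} gives $X_{0}=0$, $m=1$ and the value of $\beta$.
\end{proof}

\section{Uniqueness and the three phases}\label{sec:unique}

\subsection{The admissible data}
Up to scaling, the triple $(A,B,C)$ of an admissible datum is described by $\ell$ and by $\xi=-C/(B-C)\in[0,k^{2}]$. The values $\xi=0$ and $\xi=k^{2}$ correspond to $C=0$ and $A=0$. Set
\[\gamma(\ell,\xi)=\int_{0}^{\ell}\frac{\Lambda(v)\,dv}{\sqrt{\dc^{2}(K'v/\pi)-\xi}},\qquad\Lambda(v)=E(e^{\ell+v})+E(e^{\ell-v}).\]
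By \eqref{infG}, the condition $X_{0}=0$ means that $G(r)=0$. By \eqref{G}, this is
\begin{equation}\label{cond}
\frac{\gamma(\ell,\xi)}{\sqrt{B-C}}+p_{A}c_{A}|E(-r)|+p_{C}c_{C}|E(-1)|=0.
\end{equation}

\begin{lemma}\label{classif}
Every admissible datum satisfies $r>\lambda$ and $E(r)<0$. The set $S=\{\ell\geq\log\lambda:\gamma(\ell,k^{2})\leq0\}$ is closed and does not contain $\log\lambda$. Up to scaling, the admissible data are the following: for each $\ell\in S$, one datum with $A=0$ and one with $p_{A}=0$. These two depend continuously on $\ell$, and they coincide exactly when $\gamma(\ell,k^{2})=0$. For large $\ell$, we have $\ell\in S$, and the second datum has $p_{C}>0$.
\end{lemma}

\begin{proof}
{\em Step 1: the sign of $\Lambda$.} Group the terms $j$ and $1-j$ in the series $E$. With $\psi(z)=(2\sinh\frac z2)^{-2}$, we obtain
\begin{align*}
\tfrac12\Lambda(0)=E(r)&=\sum_{j\geq1}\lambda^{j}\,\frac{1-(r/\lambda)^{2j-1}}{r^{2j-1}-1},\\
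\Lambda'(v)&=\sum_{j\geq1}(\lambda^{j}-\lambda^{1-j})\Big(\psi\big((2j-1)\ell-v\big)-\psi\big((2j-1)\ell+v\big)\Big)>0.
\end{align*}
If $r\leq\lambda$, then $\Lambda>0$ on $(0,\ell)$, so $\gamma>0$ and \eqref{cond} is impossible. If $r>\lambda$, then $E(r)<0$. Since $\Lambda(v)\sim\frac{\lambda-1}{\ell-v}$ as $v\uparrow\ell$, the function $\Lambda$ changes sign exactly once, at some $v_{*}$.

{\em Step 2: monotonicity in $\xi$.} Write $D(v)=\dc^{2}(K'v/\pi)$, which is increasing in $v$. The ratio $(D(v_{*})-\xi)/(D(v)-\xi)$ increases with $\xi$ if $v<v_{*}$, and decreases if $v>v_{*}$. Hence $\sqrt{D(v_{*})-\xi}\;\gamma(\ell,\xi)$ is strictly decreasing in $\xi$.

We can now solve \eqref{cond}. If $\gamma(\ell,k^{2})>0$, there is no solution. Otherwise, there is exactly one with $\xi=k^{2}$, and it has $p_{C}=0$. There is also exactly one with $p_{A}=0$. It is given by $\xi=0$ if $\gamma(\ell,0)\leq0$, and otherwise by $p_{C}=0$ and the unique zero of $\gamma(\ell,\cdot)$. Continuity in $\ell$ follows from the strict monotonicity.

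{\em Step 3: large $\ell$.} Assume that $r^{2}\geq2\lambda$ and $K'\leq\pi$. For $1<s<r^{2}$, the terms $j\leq0$ of $E(s)$ have a sum at most $-1$, and the others have a sum at most $2\lambda/(r^{2}/s-1)$. Thus $\Lambda(\ell-z)\leq-2+4\lambda/(e^{z}-1)$ for $0<z<\ell$. Moreover, $D(\ell-z)^{-1/2}=\sn(K'z/\pi)$ lies between $\tanh\frac z2$ and $z$. Therefore
\[\gamma(\ell,0)\leq-2\int_{0}^{\ell}\tanh\frac z2\,dz+4\lambda\int_{0}^{\infty}\frac{z\,dz}{e^{z}-1},\]
which is negative for large $\ell$.
\end{proof}

Near the three finite corners, $G$ has expansions of the form
\begin{equation}\label{local}
\begin{split}
G&=p_{A}(A-x)^{-1/2}+{\rm const}-g_{A}\sqrt{A-x}+\dots,\\
G&=-p_{C}(x-C)^{-1/2}+{\rm const}+g_{C}\sqrt{x-C}+\dots,\\
G&=i\pi/h+{\rm const}+g_{B}\sqrt{x-B}+\dots
\end{split}
\end{equation}
For an admissible datum, $G$ is a Pick function of $w$. So $g_{A}>0$ if $p_{A}=0$, and $g_{C}>0$ if $p_{C}=0$.

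\begin{lemma}\label{mass}
Every admissible datum satisfies $g_{B}\neq0$ and $m>0$.
\end{lemma}

\begin{proof}
The operator $1+2x\partial_{x}$ annihilates $1/h$. Hence $f=G+2x\partial_{x}G$ is real on the real $w$-axis, and extends to a twisted meromorphic function on $\C^{*}$. By \eqref{infG}, $f(r)=0$. By \eqref{local} and \eqref{Liouville},
\[f(w)=\alpha_{B}E(w)-\alpha_{A}E(-w)-\alpha_{C}E(-w/r),\]
where $\alpha_{B}$ is a multiple of $g_{B}$. If $A>0$, then $\alpha_{A}$ is a positive multiple of $Ag_{A}$. If $A=0$, then $\alpha_{A}=0$. Similarly, $\alpha_{C}>0$ if $C<0$, and $\alpha_{C}=0$ if $C=0$. As $C<A$, the equation $f(r)=0$ gives $\alpha_{B}E(r)<0$. By Lemma \ref{classif}, $\alpha_{B}>0$. In particular, $g_{B}\neq0$ and $f$ is a Pick function.

By \eqref{BC}, the function $X+2x\partial_{x}X$ is real outside $[A,B]$, and its imaginary part on $(A,B)$ is $\Im f$. Its singularities are at worst inverse square roots, and it equals $-m/x+O(x^{-2})$ at infinity. By Cauchy's formula, $m=\frac1\pi\int_{A}^{B}\Im f\,dx>0$.
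\end{proof}

\subsection{The curve of solutions}
Let $\X$ be the set of admissible data with $m=1$. By Lemma \ref{mass}, every admissible datum can be rescaled into $\X$ in exactly one way. Each point of $\X$ lies in at least one of the following three-parameter families of data:
\[{\sf S}=\{C=p_{A}=0\},\qquad{\sf I}=\{p_{A}=p_{C}=0\},\qquad{\sf W}=\{A=p_{C}=0\}.\]
The letters stand for the strong coupling, intermediate and weak coupling phases. We impose no sign condition on the free parameters of these families.

\begin{lemma}\label{tangent}
At a point of $\X$, and in any of these families which contains it, the map $(X_{0},m,\beta)$ has an invertible differential. Along the analytic curve $X_{0}=0$, $m=1$, at this point,
\[\frac{dp_{C}}{d\beta}<0\ \text{ in }{\sf S},\qquad\frac{dA}{d\beta}<0\text{ and }\frac{dC}{d\beta}<0\ \text{ in }{\sf I},\qquad\frac{dp_{A}}{d\beta}>0\ \text{ in }{\sf W}.\]
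\end{lemma}

\begin{proof}
Take a tangent vector to the family with $\dot X_{0}=\dot m=0$, and let $\dot G$ be the derivative of $G$ at fixed $x$. The pair $(\dot X,\dot Y)$ satisfies \eqref{BC} with $\pi/h$ replaced by $0$. So $\dot G$ extends to a twisted meromorphic function of $w$.

In each family, an endpoint which carries a pole does not move. By \eqref{local}, $\dot G$ has at most simple poles at $A,C,B$, with principal parts
\begin{equation}\label{princ}
\frac{\dot p_{A}-\frac12g_{A}\dot A}{\sqrt{A-x}},\qquad-\frac{\dot p_{C}+\frac12g_{C}\dot C}{\sqrt{x-C}},\qquad-\frac{g_{B}\dot B}{2\sqrt{x-B}}.
\end{equation}
These poles are cancelled by the zeros of $dx$. At infinity, \eqref{infG} gives $\dot G=\kappa\dot\beta/(\beta h)+O(h^{-3})$. Thus the twisted differential $\dot G\,dx$ has poles only on the orbit of $r$, where its principal part is $(2\kappa\dot\beta/\beta)\,dh$. By \eqref{Liouville},
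\[\dot G=c\,\dot\beta\,\frac{d}{dx}E(w/r)\]
for some $c>0$.

If $\dot\beta=0$, then $\dot G=0$. By \eqref{princ} and Lemma \ref{mass}, the tangent vector is zero, which proves the first assertion.

On $(C,A)$, both $E'(w/r)$ and $dw/dx$ are positive. So if $\dot\beta>0$, then $\dot G$ tends to $+\infty$ like an inverse square root at both ends of this interval. The signs now follow from \eqref{princ}.
\end{proof}

\begin{proposition}\label{curve}
For each $\beta>0$, the functional $\En_{\beta}$ has a unique minimiser, and its datum depends continuously on $\beta$. There are $0<\beta_{1}<\beta_{2}$ such that this datum satisfies
\[C=0,\ p_{C}>0\ \text{ if }\beta<\beta_{1},\qquad C<0<A\ \text{ if }\beta_{1}<\beta<\beta_{2},\qquad A=0,\ p_{A}>0\ \text{ if }\beta>\beta_{2}.\]
On each of the three intervals, it is real analytic in $\beta$, and it continues analytically across $\beta_{1}$ and $\beta_{2}$. The values of $\ell$ at $\beta_{1}$ and $\beta_{2}$ are the unique roots in $(\log\lambda,\infty)$ of $\gamma(\ell,0)=0$ and $\gamma(\ell,k^{2})=0$ respectively.
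\end{proposition}

\begin{proof}
{\em Step 1: the map $\beta:\X\to(0,\infty)$ is a local homeomorphism.} At a point which lies in only one family, this follows from Lemma \ref{tangent}. No point lies in both ${\sf S}$ and ${\sf W}$, since $C<A$.

Consider a point of ${\sf S}\cap{\sf I}$, where $\beta=\beta_{*}$. By the signs in Lemma \ref{tangent}, the curve in ${\sf S}$ is admissible near this point exactly for $\beta\leq\beta_{*}$, and the curve in ${\sf I}$ exactly for $\beta\geq\beta_{*}$. In the same way, near a point of ${\sf I}\cap{\sf W}$, the curve in ${\sf I}$ is admissible for smaller $\beta$, and the curve in ${\sf W}$ for larger $\beta$.

{\em Step 2: $\X$ is connected.} By Step 1, $\X$ is a one-dimensional manifold without boundary, and it has no compact component, since $\beta$ has no local maximum. By Lemma \ref{classif}, the set $S$ then has no compact component. As $S$ is closed, non-empty and bounded below, it is a half-line $[\ell_{2},\infty)$, and $\gamma(\ell,k^{2})$ vanishes at $\ell_{2}$. By Lemma \ref{classif} again, $\X$ is the union of two arcs which meet above $\ell_{2}$.

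{\em Step 3: conclusion.} A local homeomorphism from a connected one-dimensional manifold to $\R$ is injective. By Propositions \ref{var} and \ref{rep}, $\beta$ takes every positive value on $\X$, so it is a homeomorphism onto $(0,\infty)$. The datum determines $X$ and $Y$, hence $\rho$ and $\nu$. This proves uniqueness.

By Step 1, as $\beta$ increases, the only possible changes of family are from ${\sf S}$ to ${\sf I}$ and from ${\sf I}$ to ${\sf W}$. The second change occurs above $\ell_{2}$. The first one occurs too, since by Lemma \ref{classif} some point of $\X$ has $p_{C}>0$. Each change occurs only once, and by \eqref{cond} they correspond to the roots of the two stated equations.
\end{proof}

Thus the constraint $\rho\leq\omega$ is saturated on an interval exactly when $\beta<\beta_{2}$. The second gas touches the wall at $0$ exactly when $\beta\leq\beta_{1}$.

\section{The two phase transitions}

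\subsection{The derivative of the free energy}
Let $u(\beta)$ be the coefficient $u$ in \eqref{inf} for the minimiser of $\En_{\beta}$.

\begin{proposition}\label{deriv}
The function $F$ is of class $C^{1}$, and
\[F'(\beta)=2L\beta-\frac L\beta\Big(\frac14+2u(\beta)\Big).\]
\end{proposition}

\begin{proof}
The function $F$ is convex, as a limit of convex functions. In Proposition \ref{var}, freeze $(\rho,\nu)$ at the minimiser for a given $\beta$. This gives a differentiable lower bound for $F$, which touches $F$ at this value of $\beta$. On their respective half-lines, $\beta\partial_{\beta}g$ and $\beta\partial_{\beta}V$ are both equal to $\Re\sqrt{x+4\beta^{2}}$. Hence
\[\frac L\beta\Big(-\frac14-\int\Re\sqrt{s+4\beta^{2}}\;d(\nu-\rho)(s)\Big)\]
is a subgradient of $F$ at $\beta$.

To compute the integral, use \eqref{XY} and \eqref{inf} to write
\[H(x)=\int\frac{d(\nu-\rho)(s)}{x-s}=-(X+2Y)+\frac{i\pi-2\arsinh(h/2\beta)}h=\frac{2(u-\beta^{2})}{h^{3}}+O(h^{-5}).\]
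By \eqref{BC}, $H$ is purely imaginary on $(-\infty,-4\beta^{2})$, and it is bounded near $-4\beta^{2}$. So $\sqrt{x+4\beta^{2}}\,H(x)$ is analytic outside $[-4\beta^{2},B]$, and is equal to $\int\Re\sqrt{s+4\beta^{2}}\,\frac{d(\nu-\rho)(s)}{x-s}$. Comparing the behaviours at infinity, we find that the integral equals $2(u-\beta^{2})$.

The subgradient which we obtain is continuous in $\beta$, so it is the derivative of $F$.
\end{proof}

\subsection{The jumps of the third derivative}
Propositions \ref{curve} and \ref{deriv} show that $F$ is real analytic outside $\{\beta_{1},\beta_{2}\}$. Near each of these points, $u$ is given on either side by a function which is analytic in a full neighbourhood. The next lemma therefore shows that $F$ is $C^{2}$, and that $F'''$ has a jump at both points.

\begin{lemma}\label{jump}
For $j=1,2$, the two analytic branches of $u$ at $\beta_{j}$ differ by $c(\beta-\beta_{j})^{2}+O(|\beta-\beta_{j}|^{3})$, with $c\neq0$.
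\end{lemma}

\begin{proof}
We start with $\beta_{2}$, where $A=p_{A}=0$. Consider the nearby data with $p_{C}=0$, $X_{0}=0$ and $m=1$, where both $A$ and $p_{A}$ may now vary. By Lemma \ref{tangent} for the family ${\sf W}$, they form an analytic surface with coordinates $(\beta,A)$. On this surface, the weak coupling branch is the curve $A=0$. The intermediate branch is the curve $p_{A}=0$, which is a graph $A=A(\beta)$. At the critical point, Lemma \ref{tangent} gives $\partial_{\beta}p_{A}>0$ and $A'(\beta_{2})<0$. Hence $\partial_{A}p_{A}\neq0$.

Now differentiate $G$ with respect to $A$, at fixed $\beta$ and $x$. As in Lemma \ref{tangent}, $\partial_{A}G\,dx$ is a twisted differential, holomorphic at the corners $B$ and $C$. By \eqref{infG}, $\partial_{A}G=-\kappa\,\partial_{A}u\,h^{-3}+O(h^{-4})$, so it is also holomorphic at infinity. By \eqref{local}, its principal part at $A$ is $-p_{A}\,d\big((A-x)^{-1/2}\big)$. By \eqref{Liouville},
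\[\partial_{A}G=p_{A}c_{A}\frac{d}{dx}E(-w).\]
At infinity, $dw/dx$ is equivalent to a non-zero multiple of $h^{-3}$, and $E'(-r)>0$. Therefore $\partial_{A}u=\chi\,p_{A}$, where $\chi$ is analytic and does not vanish. It follows that
\[u(\beta,0)-u(\beta,A(\beta))=\int_{A(\beta)}^{0}\chi\,p_{A}\,dA=\frac12\chi\,\partial_{A}p_{A}\,A'(\beta_{2})^{2}(\beta-\beta_{2})^{2}+O(|\beta-\beta_{2}|^{3}),\]
where $\chi$ and $\partial_{A}p_{A}$ are evaluated at the critical point.

At $\beta_{1}$, the argument is the same, with $C$, $p_{C}$, ${\sf S}$ and $E(-w/r)$ in place of $A$, $p_{A}$, ${\sf W}$ and $E(-w)$.
\end{proof}

\subsection{The location of the critical points}
It remains to prove the last sentence of Theorem \ref{main}. We need one more identity.

\begin{lemma}\label{edge}
For $\beta>\beta_{1}$, we have
\[\log\frac{4\beta^{2}}{|C|}=\int\frac{d\rho(s)}{\sqrt{s-C}}\qquad\text{and}\qquad|C|\geq4\beta^{2}-2\beta.\]
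\end{lemma}

\begin{proof}
By \eqref{BC}, the function $(X+2Y)/\sqrt{x-C}$ is real on $(-\infty,A)$. It is bounded near $C$, because $p_{C}=0$, and it tends to $0$ at infinity. Hence it equals $\int\frac{d\eta(s)}{(s-x)\sqrt{s-C}}$.

Multiply by $|x|$ and let $x\to-\infty$. By \eqref{inf}, the function gives $\log(|x|/\beta^{2})+o(1)$. Since $\eta=\omega-\rho$, the integral gives $\log(4|x|/|C|)-\int\frac{d\rho(s)}{\sqrt{s-C}}+o(1)$. This proves the identity.

Replacing $\rho$ by $\omega_{|[0,1/4]}$ can only increase the right-hand side of the identity, which then becomes $2\arsinh\frac1{2\sqrt{|C|}}$. This gives $2\beta\leq\frac12+\sqrt{\frac14+|C|}$, and the inequality follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
{\em Step 1: the first critical point.} On $[0,A]$ we have $\rho=\omega$, and this interval contributes $\log(4A/|C|)+o(1)$ to the integral of Lemma \ref{edge} as $\beta\downarrow\beta_{1}$. At $\beta_{1}$, we thus have
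\[\beta_{1}^{2}=A\exp\int_{A}^{B}\frac{d\rho(s)}{\sqrt s}.\]
The probability measure $\rho\leq\omega$ is different from $\omega_{|[0,1/4]}$, since $A<B$. So $A<\frac14<B$, and the last integral is smaller than $\int_{A}^{1/4}\frac{ds}s$. Hence
\[A\leq\beta_{1}^{2}<\tfrac14<B.\]
As $L\to\infty$, the inequality $r>\lambda$ of Lemma \ref{classif} forces $k\to1$. At $\beta_{1}$, we have $k^{2}=A/B$, so $\beta_{1}\to\frac12$.

{\em Step 2: the second critical point.} At $\beta_{2}$, we have $A=p_{A}=0$, and $k\to1$ means that $B/|C|\to0$. Set $y_{0}=|Y(0)|$. By \eqref{XY},
\begin{equation}\label{y0}
\frac{y_{0}}{1+B/|C|}\leq-Y(s)\leq y_{0}\ \text{ on }[0,B],\qquad\frac1{2\beta_{2}}\leq y_{0}\leq\frac1{2\beta_{2}}+\frac1{2|C|}.
\end{equation}
The function $P=X-i\pi/h$ is the Stieltjes transform of $\rho$, and $\Re P=-\frac L2Y$ on $(0,B)$. By Cauchy's formula,
\[P(x)\sqrt{\frac x{x-B}}=\frac L{2\pi}\int_{0}^{B}\sqrt{\frac s{B-s}}\;\frac{-Y(s)}{x-s}\,ds.\]
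The left-hand side is equivalent to $1/x$ at infinity. It tends to $-\pi/\sqrt B$ as $x\uparrow0$, because $X$ is bounded there. By \eqref{y0}, these two facts give $Ly_{0}B\to4$ and $Ly_{0}\sqrt B\to2\pi$ as $L\to\infty$. Hence $Ly_{0}\to\pi^{2}$.

By \eqref{y0} again, $\beta_{2}\to\infty$. Lemma \ref{edge} then shows that $\beta_{2}/|C|\to0$, so $2\beta_{2}y_{0}\to1$. We conclude that $\beta_{2}/L\to1/(2\pi^{2})$.
\end{proof}

\end{document}
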